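\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\tY}{\widetilde{Y}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\numberwithin{table}{section}

\begin{document}

\title{Multiple Fibres of K3 Fibrations}
\author{Claude}
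\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which multiplicities can occur for the fibres of a threefold fibred by K3 surfaces. The least multiplicity of a component of a fibre is always $1$, $2$, $3$, $4$ or $6$, and it is at most $3$ unless the fibre is divisible by $2$. Equivalently, a K3 surface over $\bC((t))$ has a closed point whose degree is at most three times its index. We construct examples of every possibility. We also show that an Enriques surface over $\bC((t))$ has a point of degree at most $3$, and that this bound is attained.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine how far from reduced a fibre of a K3 fibration can be. Let $\pi\colon \calX \to B$ be a projective fibration from a smooth complex variety to a smooth curve, and let $\sum a_jF_j$ be one of its fibres. Following Campana \cite{Cam}, the \emph{inf-multiplicity} of this fibre is $\min_j a_j$ and its \emph{gcd-multiplicity} is $\gcd_j a_j$. The inf-multiplicities define the orbifold base of $\pi$. Both numbers have an arithmetic meaning: if $X$ is the generic fibre over the completed local field $\bC((t))$, then they are the least degree $m(X)$ of a closed point of $X$ and the index $\ind(X)$.

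For rationally connected fibres both numbers equal $1$ \cite{GHS}, and for elliptic fibrations they agree by Kodaira's classification. Much less is known for K3 surfaces. Esnault, Levine and Wittenberg \cite{ELW} showed that the index divides $2$, and Lang's quartic $\sum_{j=0}^3 t^jx_j^4=0$ has $\ind(X)=m(X)=2$ (see \cite{Lang,Jav}). Starting from Lafon's Enriques surface with no $\bC((t))$-point \cite{Laf}, Bartsch, Campana, Javanpeykar and Wittenberg \cite{BCJW} found the first K3 fibres with $\ind(X)=1$ and $m(X)=2$. They used such fibres to show that the Weakly Special Conjecture contradicts the $abc$ conjecture. Javanpeykar \cite{Jav} has since obtained index $1$ and any prime value of $m(X)$, using Calabi-Yau fibres whose dimension grows with the prime.

This leaves the question of which inf-multiplicities occur for K3 surfaces. If $X$ has no point over $\bC((t^{1/d}))$, then the $d$th power of monodromy has trace zero on $H^*(X)$ by A'Campo's formula \cite{AC}, which gives the crude bound $m(X)\leq 24$. We know of no better general bound in the literature, and of no example with $m(X)>2$.
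\medskip

Our main results, Theorems \ref{thm:main} and \ref{thm:examples}, answer this question completely. They show that the pairs $(\ind(X),m(X))$ that occur for K3 surfaces are exactly
\[(1,1),\quad (1,2),\quad (1,3),\quad (2,2),\quad (2,4),\quad (2,6).\]
No assumption is made on the polarization, the Picard rank or the monodromy. The pair $(1,3)$ is realized by an explicit intersection of three quadrics over $\bQ(t)$. As a consequence, Theorem \ref{thm:enriques} shows that the sharp bound for Enriques surfaces is $3$, and that Lafon's phenomenon occurs only for degenerations of Type III.

We study points of $X$ through the fixed points of the Galois group on a model defined over an extension of $\bC((t))$. This approach has been used by Esnault and Nicaise \cite{EN} and, for K3 surfaces, by Hassett and Tschinkel \cite{HT}. The difficulty is that the Galois group need not act on a Kulikov model (see \cite{HN}). One must therefore allow Du Val singularities, and a singular fixed point need not lift to a rational point. Our first observation is that a fixed point which does not lift contributes to the holomorphic Lefschetz formula with a definite sign. This controls Types I and II. In Type III we show that the absence of points of degree at most $3$ forces every component to have an equivariant toric model, then obtain a contradiction from an identity of Dedekind sum type.

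\subsection{Structure of the paper}

Section \ref{sec:background} constructs the equivariant models and attaches to them a rational number $\theta$, the exponent. Section \ref{sec:fixed} contains the local analysis of fixed points. In Section \ref{sec:bounds} we prove Theorem \ref{thm:main} by treating each type of degeneration in turn; the outcome is recorded in Table \ref{tab:bounds}. The examples are constructed in Section \ref{sec:examples}, and Section \ref{sec:enriques} treats Enriques surfaces.

\section{Background}\label{sec:background}

Write $R:=\bC[[t]]$, $K:=\bC((t))$ and $K_d:=\bC((t^{1/d}))$, and let $\nu$ be the valuation with $\nu(t)=1$. We abbreviate $\be(x):=e^{2\pi i x}$.

\begin{definition} For a smooth projective variety $X$ over $K$, let $m(X)$ and $\ind(X)$ denote the minimum and the greatest common divisor of $\{d : X(K_d)\neq\emptyset\}$. We call $X$ \emph{algebraic} if it comes from a fibration over a curve with local parameter $t$.
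\end{definition}

The numbers $m(X)$ and $\ind(X)$ are the inf-multiplicity and gcd-multiplicity of the special fibre of any regular model; see \cite[Lemma 3.6]{BCJW}. The next lemma lets us pass between arbitrary and algebraic surfaces.

\begin{lemma}\label{lem:approx} Let $X$ be a K3 or Enriques surface over $K$ and let $d_0\geq 1$. There is an algebraic surface $X'$ of the same kind such that, for all $d\leq d_0$, we have $X'(K_d)=\emptyset$ if and only if $X(K_d)=\emptyset$.
\end{lemma}
\begin{proof} A flat projective model of $X$ is an $R$-point of a Hilbert scheme. By Greenberg's theorem \cite{Gre} it can be approximated modulo any power of $t$ by a point over the henselization of $\bC[t]_{(t)}$. Being a smooth K3 or Enriques surface is an open condition, and a smooth morphism is open on $K_d$-points, so these properties and the existence of a $K_d$-point pass to close approximations. If $X(K_d)=\emptyset$ then, by \cite{Gre} again, the model has no $\bC[[t^{1/d}]]$-point modulo some power of $t$. This also passes to close approximations.
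\end{proof}

\subsection{Equivariant models}

Let $X$ be an algebraic K3 surface over $K$. The following construction is standard; compare \cite{KNX}.

\begin{proposition}\label{prop:model} Let $N$ be a sufficiently divisible multiple of $24$, put $s:=t^{1/N}$, and let $G:=\mathrm{Gal}(K_N/K)$. Then $X_{K_N}$ has a projective $G$-equivariant model $\calY$ over $\bC[[s]]$, with special fibre $Y$, such that:
\begin{enumerate}[\upshape(i)]
\item $Y$ is reduced and the relative dualizing sheaf is trivial;
\item outside a finite set of Du Val points of $Y$, the model $\calY$ is regular and $Y$ has simple normal crossings;
\item distinct components of $Y$ in the same $G$-orbit are disjoint.
\end{enumerate}
\end{proposition}
\begin{proof} The minimal model program \cite{KM} gives a $\bQ$-factorial model $\calX$, with reduced special fibre $\sum E_j$, such that $(\calX,\sum E_j)$ is dlt and $K_{\calX}+\sum E_j$ is nef. This divisor is equivalent to a vertical one, so it is $\bQ$-linearly trivial by Zariski's lemma. Let $N$ be divisible by all the multiplicities, and let $\calY$ be the normalized base change. Then (i) holds, $\calY$ is klt, and $(\calY,Y)$ is log canonical, with log canonical centres lying over the strata of $\sum E_j$.

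If $r_k$ is the ramification index over $E_k$, then $(\calX,E_j+\sum_{k\neq j}(1-r_k^{-1})E_k)$ is plt. Hence the preimage of $E_j$ is normal and its components are $\bQ$-Cartier. This gives (iii).

At a point lying on one component, $(\calY,Y)$ is plt, so $Y$ is smooth or Du Val. A point lying on exactly two components is a Gorenstein slc point that is not a log canonical centre, so it is a normal crossing point of $Y$ by \cite[Section 4]{KSB}. As the components are $\bQ$-Cartier, $\calY$ has a local equation $xy=s^k$ there. A point lying on three components maps to a point where $(\calX,\sum E_j)$ has simple normal crossings, so $\calY$ is locally the toric variety given by the cone over a lattice triangle at height one.

Now perform star subdivisions at all lattice points of height one, one $G$-orbit at a time. A lattice triangle with no lattice points other than its vertices is unimodular, so this projective crepant modification achieves (ii). It preserves (i) and (iii).
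\end{proof}

Let $\tY$ be obtained from $Y$ by minimally resolving the Du Val points, and let $\Delta$ be its dual complex. Then $\tY$ is a $d$-semistable K3 surface, so has one of the following forms \cite{Kul,PP,Fri}.
\begin{itemize}
\item \emph{Type I}: a smooth K3 surface.
\item \emph{Type II}: a chain of surfaces glued along elliptic curves. The two ends are rational. Each other component is ruled over an elliptic curve, and its double curves are two disjoint sections.
\item \emph{Type III}: a union of rational surfaces glued along cycles of rational curves, with $\Delta$ a triangulation of $S^2$. Here $b_1(\tY)=b_3(\tY)=0$ \cite{FS}.
\end{itemize}
The double curves on each component form an anticanonical divisor. The two self-intersections of a double curve sum to $0$ in Type II and to $-2$ in Type III. We call a point of $Y$ or $\tY$ \emph{interior} if it lies on no double curve.

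\subsection{The exponent}

Let $\sigma$ be the generator of $G$ with $\sigma^*s=\be(1/N)s$. We say that a function or form $x$ has \emph{weight} $w$ if $\sigma^*x=\be(w)x$. Weights of coordinates are taken in $(0,1]$.

\begin{definition} The \emph{exponent} $\theta\in[0,1)$ of $X$ is the weight of a generator of $H^0(Y,\omega_Y)$.
\end{definition}

The exponent records the action of the semisimple part of monodromy on the line $F^2$ of the limit mixed Hodge structure, so it does not depend on the model. In Type II, $\be(-\theta)$ is an eigenvalue of $\sigma$ on the two-dimensional rational space $W_1H^2(Y)$, so $\theta$ has denominator $1$, $2$, $3$, $4$ or $6$. In Type III we have $H^2(Y,\calO_Y)=H^2(\Delta,\bC)$, so $\theta=0$ if $\sigma$ preserves the orientation of $\Delta$ and $\theta=\frac12$ otherwise. If $d\mid N$, then passing to $X_{K_d}$ keeps the model and replaces $(\sigma,\theta)$ by $(\sigma^d,d\theta)$.

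\begin{lemma}\label{lem:points} If $d\mid N$ and $\sigma^d$ fixes a smooth point of $Y$, then $X(K_d)\neq\emptyset$. Conversely, for any $d$, a $K_d$-point specializes to a fixed point of $\sigma^d$. This fixed point is a smooth point of $Y$ if $d\mid N$ and $\calY$ is regular.
\end{lemma}
\begin{proof} At a smooth fixed point, complete $s$ to a system of eigencoordinates $x,y,s$. Then $x=y=0$ is an equivariant section. The converse follows from properness, and a section of a regular model meets $Y$ in a smooth point.
\end{proof}

We will often use the fact that a finite order automorphism of a projective rational surface has a fixed point, by the holomorphic Lefschetz formula.

\section{Fixed points}\label{sec:fixed}

Suppose that $\sigma$ has finitely many fixed points on $Y$. The Lefschetz formula of Baum, Fulton and Quart \cite{BFQ} gives
\begin{equation}\label{eq:BFQ} 1+\be(-\theta)=\sum_q(-1)^q\Tr\big(\sigma^*\mid H^q(Y,\calO_Y)\big)=\sum_P\ell_P.\end{equation}
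The local term $\ell_P$ is the value on $\calO_{Y,P}$ of an additive function of equivariant modules, which is the trace on modules of finite length. It can therefore be computed with Koszul complexes.

We first explain how to find rational points near a singular fixed point $P$. Write the completion of $\calY$ at $P$ as $f(x,y,z,s)=0$, where $f,x,y,z$ are eigenfunctions. Then the $K$-points of $X$ specializing to $P$ are the solutions with
\[x\in t^{w_x}R,\qquad y\in t^{w_y}R,\qquad z\in t^{w_z}R.\]
Below, variables always range over these sets.

Let $g\neq0$ be an eigenfunction and let $g_0:=g|_{s=0}$. Rescaling each variable by $t$ to the power of its weight turns $g$ into $t^u$ times a series over $R$ whose reduction $\bar g$ is a nonzero polynomial. Here $u$ is the least valuation of a value of $g$. The valuation of $g$ is constant if and only if $\bar g$ is constant, and $g$ has a zero if $\bar g$ has a smooth zero. Every monomial of $g_0$ has weighted degree in $u+\bZ_{\geq0}$. Those of weighted degree $u$, if there are any, form the top weighted homogeneous part of $\bar g$.

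\begin{definition} A singular fixed point $P$ is \emph{split} if $\calY$ has a local equation $xy=p(z,s)$ in eigencoordinates.
\end{definition}

\begin{lemma}\label{lem:local} Suppose that $X(K)=\emptyset$. Let $P\in Y$ be a fixed point of $\sigma$ that is not a triple point, and assume that $\theta\neq0$ if $P$ lies on a double curve. Then $P$ is an isolated fixed point, $\theta\neq0$, and
\[\ell_P=\frac{e^{-\pi i\theta}}{4\sin\pi\theta}\,c_P\quad\text{with } c_P\geq0.\]
Moreover, one of the following holds.
\begin{enumerate}[\upshape(A)]
\item $P$ is split. The weights of $x,y$ are $b,1-a$ for an interval $I_P=[a,b]$ with $0<a<b<1$, and $c_P=\cot\pi a-\cot\pi b>0$. If $P$ has type $A_{n-1}$, then $n\theta>1$ and $n\theta\equiv b-a\pmod1$. If $d\mid N$ and $X(K_d)=\emptyset$, then $dI_P$ contains no integer.
\item $P$ has type $D$ or $E$, and $X(K_2)\neq\emptyset$.
\end{enumerate}
\end{lemma}
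\begin{proof} By Lemma \ref{lem:points} all fixed points are singular, so interior fixed points are isolated. If the quadratic part of $f_0$ contains a hyperbolic plane spanned by eigenvectors, then $P$ is split by the equivariant splitting lemma. By Proposition \ref{prop:model}(iii) this includes the case where $P$ lies on a double curve. Otherwise we may take $f=x^2-y^2-p(z,s)$ with $w_y\equiv w_x+\frac12$, or $f=x^2-g(y,z,s)$ with $g_0$ of multiplicity $3$. The former cannot happen, because $p(0,s)$ is the square of an element of $t^{w_x}R$ or of $t^{w_y}R$, and this gives a $K$-point.
\smallskip

\emph{Step 1: the split case.} The form $dx\wedge dz/x$ generates $\omega_Y$, so $w_z\equiv\theta$. The $x$- and $y$-axes meet the smooth locus of $Y$, so $w_x,w_y<1$. If $\nu(p(z))\geq w_x+w_y$ for some $z$, then $x=t^{w_x}$ and $y=p(z)/x$ give a $K$-point. Hence $p$ has constant valuation $w_x+w_y-1=b-a>0$.

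Suppose that $P$ has type $A_{n-1}$. Then $z^n$ occurs in $p_0$ and $\bar p$ is constant, so $nw_z\in b-a+\bZ_{\geq1}$. Thus $w_z=\theta\neq0$ and $n\theta>1$. In all cases the three coordinates have nontrivial weights, so $P$ is isolated and
\[\ell_P=\frac{1-\be(b-a)}{(1-\be(b))(1-\be(-a))(1-\be(\theta))}=\frac{e^{-\pi i\theta}}{4\sin\pi\theta}\cdot\frac{\sin\pi(b-a)}{\sin\pi a\,\sin\pi b}.\]
If $X(K_d)=\emptyset$, then the first argument also applies to $\sigma^d$. It gives an interval in $(0,1)$ of length $d(b-a)$ whose right endpoint is congruent to $db$. This interval is an integer translate of $dI_P$, which proves (A).
\smallskip

\emph{Step 2: the equation $x^2=g$.} Setting $y=z=0$ gives a $K_2$-point. Define $u\in(0,2]$ by $u\equiv2w_x+1\pmod2$. Since $X(K)=\emptyset$,
\begin{equation}\label{eq:parity} \text{$g$ has no zero, and all its values have valuation in $u+2\bZ_{\geq0}$.}\end{equation}
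The form $dy\wedge dz/x$ generates $\omega_Y$, so
\[\theta^*:=w_y+w_z-\tfrac12(u+1)\equiv\theta\pmod1.\]
If $w_y,w_z<1$, the regular sequence $y,z$ gives
\[\ell_P=\frac{1+\be(w_x)}{(1-\be(w_y))(1-\be(w_z))}=\frac{\sin(\pi u/2)}{2\sin\pi w_y\,\sin\pi w_z}\,e^{-\pi i\theta^*}.\]
If instead $w_z=1$, say, then as $P$ is isolated we have $w_x,w_y<1$ and $g_0(0,z)$ has some finite order $k$. So $w_x=\frac12$ and $u=2$, and the regular sequence $x,y$ gives
\[\ell_P=\frac{k}{2(1-\be(w_y))}=\frac{k}{4\sin\pi w_y}\,e^{-\pi i\theta^*}.\]
It remains to prove that $0<\theta^*<1$.

The upper bound is clear if $u>1$. If $u\leq1$, then $w_y,w_z<1$. Give $y,z$ the degrees $1-w_y,1-w_z$. Every monomial of $g_0$ then has positive degree congruent to $-u$, and so at least $1-u$. As $P$ is canonical, the weighted order of $g_0$ is less than twice the sum of the degrees of the variables. Thus $1-u<2(2-w_y-w_z)$, which says that $\theta^*<1$.
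\smallskip

\emph{Step 3: the lower bound.} Suppose for a contradiction that
\begin{equation}\label{eq:wrong} 2(w_y+w_z)\leq u+1.\end{equation}
We claim that $y^3$ or $z^3$ occurs in $g_0$. If not, then $y^2z$ or $yz^2$ occurs. By \eqref{eq:wrong} it has weighted degree less than $u+1$, so by \eqref{eq:parity} it occurs in the top part of $\bar g$. As $\bar g$ has no smooth zero, all its irreducible factors are repeated, and the same holds for its top part. This top part has multiplicity $3$ at the origin, so it is a cube. Its cubic terms then include $y^3$ or $z^3$, which proves the claim.

By symmetry and equivariant Weierstrass preparation, we may now assume that $g=y^3+\alpha(z,s)y+\beta(z,s)$. Fix $z$. By \eqref{eq:parity}, the roots of this cubic are $t^{w_y}$ times three conjugate elements of $K_3$. They have a common valuation $\rho=\frac13\nu(\beta(z))>0$. We have $\rho\notin w_y+\bZ$, since otherwise the roots would share their leading term and could not sum to zero. Hence
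\[\nu(g(y,z))=3\min(\nu(y),\rho).\]
Let $w$ be the least element of $w_y+\bZ$ exceeding $\rho$, so that $3\rho$ is $3w-1$ or $3w-2$. The parity condition \eqref{eq:parity} leaves two cases.
\begin{itemize}
\item $w=w_y$. Then $u\leq3\rho$, and \eqref{eq:wrong} gives $2w_z\leq3\rho+1-2w_y$. Since $w_z>0$ and $w_y\leq1$, this forces $3\rho=3w-1$ and $2w_z\leq w$.
\item $w=w_y+1$. Then $3\rho\equiv3w_y\pmod2$, so $3\rho=3w-1$. Also $u\leq3w_y$, so again $2w_z\leq w$.
\end{itemize}
The parity of $u-3w_y$ decides which case holds, so $w$ is independent of $z$. Thus $\beta$ has constant valuation $3w-1$, and every monomial of $\beta_0$ has weighted degree at least $3w$. The valuations of $\alpha$ are congruent to $2w$ and at least $2\rho$, so they are at least $2w$. Since $2w_z\leq w$, the series $\alpha_0$ and $\beta_0$ vanish to orders at least $4$ and $6$. So $P$ is not Du Val, a contradiction.
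\end{proof}

A fixed triple point forces $\theta=0$, because $\sigma$ preserves each of the three branches through it. Lemma \ref{lem:local} and Equation \eqref{eq:BFQ} therefore give the following.

\begin{proposition}\label{prop:lefschetz} Suppose that $X(K)=\emptyset$. If $\theta=0$, then $\sigma$ has no interior fixed point on $Y$ or $\tY$. If $\theta\neq0$, then $\sigma$ has finitely many fixed points on $Y$ and
\begin{equation}\label{eq:lefschetz}\sum_Pc_P=4\sin2\pi\theta.\end{equation}
In particular $\theta\leq\frac12$, with strict inequality if there is a split fixed point.
\end{proposition}

\section{Multiple fibres}\label{sec:bounds}

We can now state the upper bounds. They are established type by type in Subsections \ref{sec:typeI} and \ref{sec:typeIII}.

\begin{theorem}\label{thm:main} Let $X$ be a K3 surface over $K$. Then $(\ind(X),m(X))$ is one of
\[(1,1),\quad (1,2),\quad (1,3),\quad (2,2),\quad (2,4),\quad (2,6).\]
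If $X$ is algebraic, then the more precise bounds in Table \ref{tab:bounds} hold.
\end{theorem}

\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
Type & Exponent & Conclusion\\
\hline
I, II & $\theta=0$ or $\theta>\frac12$ & $m(X)=1$\\
I, II & $\theta=\frac12$ & $m(X)\leq2$\\
I, II & $0<\theta<\frac12$ & $m(X)\leq3$\\
\hline
III & $\theta=0$ & $m(X)\leq3$\\
III & $\theta=\frac12$ & $m(X)\leq2$, or $\ind(X)=2$ and $m(X)\in\{4,6\}$\\
\hline
\end{tabular}
\end{center}
\caption{Bounds on the inf-multiplicity}
\label{tab:bounds}
\end{table}

Since $\ind(X)$ divides $\chi(\calO_X)=2$ by \cite{ELW}, the first statement follows from the table and Lemma \ref{lem:approx}. For the rest of this section $X$ is algebraic.

\subsection{Fibres of Types I and II}\label{sec:typeI}

\begin{proposition}\label{prop:zero} If $X$ has Type I or II and $\theta=0$, then $X(K)\neq\emptyset$.
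\end{proposition}
\begin{proof} By Proposition \ref{prop:lefschetz} it is enough to find an interior fixed point on $\tY$. In Type I one exists because the holomorphic Lefschetz number is $2$. So assume that $X$ has Type II.

Suppose that $\sigma$ reverses the chain. By Proposition \ref{prop:model}(iii) it preserves a middle component and exchanges its two sections. The residues of the $2$-form along these sections are opposite, so $\sigma$ acts by $-1$ on the $1$-form of the base curve. It therefore preserves some fibre of the ruling. This fibre is a tree of rational curves, so it contains a fixed point, which lies on neither section.

Suppose instead that $\sigma$ preserves each component and has no interior fixed point. It acts on the double curves by translations, which the rulings identify with one another. A rational end contains a fixed point, so these translations are trivial and every fibre of every ruling is preserved. In a reducible fibre the two sections meet different components, by adjunction, and the nodes between those components are interior fixed points. So every middle component is a $\bP^1$-bundle.

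It follows that the double curves on the two ends have opposite self-intersections, so $E^2\leq0$ for one of them. On that end the fixed locus is exactly $E$. If $\lambda$ is the normal eigenvalue, the holomorphic Lefschetz formula reads $1=E^2/|1-\lambda|^2$, a contradiction.
\end{proof}

Propositions \ref{prop:lefschetz} and \ref{prop:zero} give the first row of Table \ref{tab:bounds}. Applying Proposition \ref{prop:zero} to $X_{K_2}$ gives the second.

\begin{proposition} If $X$ has Type I or II, then $m(X)\leq3$.
\end{proposition}
\begin{proof} Suppose that $X(K_d)=\emptyset$ for $d=1,2,3$. Then $0<\theta<\frac12$, so by \eqref{eq:lefschetz} $\sigma$ has a fixed point. All its fixed points are split, because $X(K_2)=\emptyset$. They remain split for $\sigma^2$ and $\sigma^3$, so the fractional parts of $2\theta$ and $3\theta$ also lie in $(0,\frac12)$. Hence
\[0<\theta<\tfrac16.\]
This excludes Type II, so $\tY$ is a K3 surface.

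Let $\sigma$ have $p\geq1$ fixed points on $Y$, of types $A_{n_j-1}$. Then $n_j>1/\theta>6$, and their intervals avoid $0,\frac13,\frac12,\frac23,1$. The automorphism $\sigma$ preserves each curve of the corresponding exceptional chains. Every power of $\sigma$ thus fixes at least $n_j$ points of the $j$th chain, and its fixed locus there has Euler number $n_j$.

Let $q$ be the denominator of $\theta$, and write $\varphi=\varphi(q)\geq4$ and $\mu=\mu(q)$ for the values of the Euler and M\"obius functions. As a representation of $G$,
\[H^2(\tY,\bQ)=T\oplus\bQ h\oplus\bigoplus_jA_{n_j-1,\bQ}\oplus M\oplus M'.\]
Here $T$ is a subspace of the transcendental part on which $\sigma$ has the $q$th cyclotomic polynomial, and $h$ is the pull-back of an invariant ample class. The space $M$ is spanned by the exceptional curves over the remaining fixed points of $\sigma^2$, and $M'$ is a complement.

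Those remaining points are exchanged in pairs by $\sigma$, so $\Tr(\sigma\mid M)=0$. Since $2\theta<\frac13$, Lemma \ref{lem:local} shows that each of them has rank at least $3$. So $\dim M$ is even, and at least $6$ if nonzero. Counting dimensions and applying the topological Lefschetz formula to $\sigma$, we find
\begin{equation}\label{eq:count} 21=\varphi+\sum_j(n_j-1)+\dim M+\dim M',\qquad\Tr(\sigma\mid M')=p-3-\mu.\end{equation}
In particular $p\leq2$, $n_j\leq18$ and $\dim M'\geq|p-3-\mu|$.

By Nikulin \cite{Nik}, a nontrivial symplectic automorphism of finite order has at most $8$ fixed points, with equality only for involutions. So if some $n_j\geq9$, then $\sigma^q$ acts trivially on $Y$ and the intervals have endpoints in $\frac1q\bZ$.
\smallskip

\emph{Case $p=2$.} Then $M=0$ and $\varphi\leq8$. The conditions \eqref{eq:count} and $1/n_j<\theta<\frac16$ leave
\[(\theta;n_1,n_2)=(\tfrac18;9,9),\quad(\tfrac17;8,8),\quad(\tfrac17;8,9),\quad(\tfrac3{20};7,7).\]
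In the first and last cases $\dim M'=1$, and $\Tr(\sigma^2\mid T)$ is $0$ or $2$. The Lefschetz number of $\sigma^2$ is then at least $n_1+n_2+2$, whereas $M=0$ means that it equals $n_1+n_2$. In the second case $M'$ has dimension $1$ and trace $0$, which is impossible. In the third, one interval has length $\frac27$ and endpoints in $\frac17\bZ$, so it contains $\frac13$, $\frac12$ or $\frac23$.
\smallskip

\emph{Case $p=1$, $M\neq0$.} Then $\varphi+n_1\leq14-\mu$. This leaves $\theta=\frac18$ with $n_1\in\{9,10\}$, and $\theta=\frac17$ with $n_1\in\{8,9\}$.

If $\theta=\frac18$, the interval must be $[\frac18,\frac28]$ or $[\frac68,\frac78]$. Then $c_P=\sqrt2$, whereas \eqref{eq:lefschetz} requires $2\sqrt2$. If $\theta=\frac17$, then $\sigma^7$ is nontrivial on $Y$, because $\sigma^2$ has more fixed points than $\sigma$. So $n_1=8$ and $\sigma$ has order $14$ on $Y$. Now $\dim M'\in\{0,2\}$, so the eigenvalues of $\sigma$ on $M'$ are $\pm1$ and its trace is even. But \eqref{eq:count} gives trace $-1$.
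\smallskip

\emph{Case $p=1$, $M=0$.} Exchanging $x$ and $y$ if necessary, we may assume that $I_P=[a,b]\subset(0,\frac12)$. Equation \eqref{eq:lefschetz} for $\sigma$ and $\sigma^2$ gives
\[\cot\pi a-\cot\pi b=4\sin2\pi\theta,\qquad\cot2\pi a-\cot2\pi b=4\sin4\pi\theta.\]
Using $2\cot2x=\cot x-\tan x$, we deduce that
\[\tan\pi a\,\tan\pi b=4\cos2\pi\theta-1\in(1,3).\]
As $\frac13\notin I_P$, this forces $b<\frac13$. But $\theta>\frac1{18}$, so $\sin2\pi\theta>\frac13$ and
\[\cot\pi a\,\cot\pi b>\big(\tfrac43+\tfrac1{\sqrt3}\big)\tfrac1{\sqrt3}>1.\]
This contradiction completes the proof.
\end{proof}

\subsection{Fibres of Type III}\label{sec:typeIII}

For a component $V$ of $\tY$, let $D=\sum_{j=1}^nD_j$ denote its cycle of double curves and put $V^\circ:=V\setminus D$. If $\tY$ has $v$ components, then it has $3v-6$ double curves and $\tau:=2v-4$ triple points. Noether's formula gives $\chi(V^\circ)=12-\sum_j(3+D_j^2)$, so $\sum_V\chi(V^\circ)=24$.

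\begin{lemma}\label{lem:trivial} If $\theta=0$ and $X(K)=\emptyset$, then $\sigma$ acts trivially on $\Delta$.
\end{lemma}
\begin{proof} As $\sigma$ preserves the orientation of $\Delta$, it preserves some simplex, and hence some vertex by Proposition \ref{prop:model}(iii). The corresponding rational surface contains a fixed point, which lies on a double curve by Proposition \ref{prop:lefschetz}. So $\sigma$ fixes an edge of $\Delta$ pointwise. An orientation-preserving simplicial automorphism with this property is the identity.
\end{proof}

\begin{lemma}\label{lem:four} Suppose that $\theta=0$ and $m(X)\geq4$, and let $V$ be a component of $\tY$. Then $\sigma^4$ acts trivially on $\Pic(V)$. Any element of $G$ that acts nontrivially on $V$ and fixes a point of $V^\circ$ lies in $\langle\sigma^4\rangle$.
\end{lemma}
\begin{proof} Let $V_k\subset V^\circ$ be the set of points whose orbit has size $k$. By Proposition \ref{prop:lefschetz} it is empty for $k\leq3$. Let $r\geq4$ be the order of $\sigma$ on $V$. As $\sigma$ preserves a symplectic form on $V^\circ$, the set $V_k$ is finite for $k\neq r$. The number $\chi(V_r)/r$ is the multiplicity of a faithful character of $\bZ/r\bZ$ in the virtual representation
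\[H^*_c(V^\circ,\bC)=\Pic(V)_{\bC}+(2-n)\cdot\mathbf1.\]
Hence $\chi(V_k)\geq0$ for every $k$.

The line bundles defined by the components of $Y$ span a subspace of $H^2(\tY,\bQ)^G$ of dimension $v-1$, by Zariski's lemma. An invariant ample class on $\calY$ has positive square and is orthogonal to them. So $\dim H^2(\tY,\bQ)^G\geq v$. As $b_1(\tY)=b_3(\tY)=0$, we get $\chi(\tY/G)\geq2v+1$, and therefore
\[\sum_V\sum_{k\geq4}\frac{\chi(V_k)}k=\chi(\tY/G)-\tau\geq5.\]

The invariant part of $H^2$ is one dimension larger than this count shows. To see this, let $\Xi\subset H^2(\tY,\bQ)$ be the span of the component classes, and let $H$ be the limit cohomology $H^2$ of the degeneration, with weight filtration $W$. The Clemens-Schmid sequence identifies $H^2(Y,\bQ)/\Xi$, together with the vanishing lattices of the Du Val points, with $\ker(\log)\subset H$, where $\log$ is the logarithm of unipotent monodromy. The latter space contains the invariant line $W_0=H^2(\Delta,\bQ)$. This line restricts to zero on every component, whereas the $v$ classes above remain independent after restriction to the components. So $\dim H^2(\tY,\bQ)^G\geq v+1$, and
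\[6\leq\sum_V\sum_{k\geq4}\frac{\chi(V_k)}k\leq\frac14\sum_V\chi(V^\circ)=6.\]

Thus $\chi(V_k)=0$ for all $k>4$. The trace of $\sigma^4$ on $H^*_c(V^\circ)$ is then $\chi(V^\circ)$, so $\sigma^4$ is trivial on $\Pic(V)$. Moreover, a finite $V_k$ is empty unless $k=4$, which is the second claim.
\end{proof}

The next lemma gives an equivariant form of the toric models of \cite{GHK}.

\begin{lemma}\label{lem:toric} Under the same assumptions, $(V,D)$ can be contracted $G$-equivariantly to a smooth toric pair by blowing down $(-1)$-curves.
\end{lemma}
\begin{proof} Contract orbits of disjoint $(-1)$-curves for as long as possible. Each such curve is either a component of the anticanonical cycle or meets it transversely in one smooth point. We reach a pair $(W,C)$, where $C$ is an anticanonical cycle of $n$ invariant curves and $W\setminus C\subset V^\circ$. Let $r$ be the rank of $\Pic(W)^G$. Either $W$ is a del Pezzo surface with $r=1$, or it is a conic bundle with $r=2$ (see \cite{DI}).

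For $d=1,2,3$ the fixed locus of $\sigma^d$ lies in $C$ and has Euler number $n$, so $\Tr(\sigma^d\mid\Pic(W))=n-2$. As $\sigma^4$ is trivial on $\Pic(W)$, averaging the traces gives
\[\operatorname{rank}\Pic(W)=4r-3n+6.\]

If $r=1$, then $K_W^2=3n$. When $n=1$ or $2$, the sum of an orbit of lines is an integer multiple of $-K_W$, so the size of the orbit is divisible by $3$. But this size divides $4$. So $n=3$, and $C$ is a triangle in $\bP^2$.

If $r=2$, there are $12-3n$ singular fibres. Some element of $G$ exchanges the two components of any given singular fibre. These components do not lie in $C$, and by Lemma \ref{lem:four} their intersection point does. As $C$ has degree $1$ on each of them, the horizontal part of $C$ is an irreducible rational bisection, which is smooth and ramified at that point. Its normalization has only two ramification points, so $12-3n\leq2$. Hence $n=4$ and $W$ is a Hirzebruch surface, on which $C$ consists of two fibres and two disjoint sections.
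\end{proof}

We now need a variant of the three-term relation for Dedekind sums \cite{RG}. Writing $\{x\}$ for the fractional part, let $B_1(x):=\{x\}-\frac12$ for $x\notin\bZ$ and $B_1(x):=0$ for $x\in\bZ$. Let $B_2(x):=\{x\}^2-\{x\}+\frac16$, and put
\[\Phi(x_1,x_2,x_3):=\sum_{j<k}B_1(x_j)B_1(x_k)+\frac12\sum_jB_2(x_j).\]

\begin{lemma}\label{lem:three} Let $0\leq\epsilon<1$. Suppose that $\sum x_j\equiv\epsilon\pmod1$ and $\sum\{x_j\}>\epsilon$. Then $\Phi(x_1,x_2,x_3)=\epsilon\sum_jB_1(x_j)-\frac12\epsilon^2$.
\end{lemma}
\begin{proof} Put $S:=\sum B_1(x_j)$. At most one $x_j$ is an integer. If none is, then $\Phi=\frac12S^2-\frac18$ and $S=\epsilon\pm\frac12$. If one is, then $\Phi=\frac12S^2$ and $S=\epsilon$.
\end{proof}

\begin{proposition}\label{prop:III} If $X$ has Type III and $\theta=0$, then $m(X)\leq3$.
\end{proposition}
\begin{proof} Suppose that $m(X)\geq4$ and let $d\in\{1,3\}$. Then $\sigma^d$ preserves every component and double curve, and is nontrivial on every component. For a pair $(V,D)$ define
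\[\kappa_d(V,D):=\sum_{\text{nodes of }D}B_1(a)B_1(a')-\frac12\sum_jD_j^2\,B_2(w_j).\]
Here $a,a'$ are the weights of $\sigma^d$ on coordinates along the two branches at a node, and $\pm w_j$ are its weights at the two ends of $D_j$. We compute $\sum_V\kappa_d(V,D)$ in two ways.

The self-intersections of a double curve sum to $-2$, so this total is the sum over the triple points of $\Phi(x_1,x_2,x_3)$, where the $x_j$ are the weights along the three double curves. The product of the corresponding coordinates is $s$, so $\sum x_j\equiv\epsilon:=d/N$. The $x_j$ are multiples of $\epsilon$ and at most one is an integer, so Lemma \ref{lem:three} applies. Its linear terms cancel between the two ends of each double curve. We obtain
\begin{equation}\label{eq:pick}\sum_V\kappa_d(V,D)=-\frac{\tau d^2}{2N^2}.\end{equation}

On the other hand, blowing up a node with weights $(a,a')$ changes $\kappa_d$ by $\Phi(a,-a',a'-a)$. For a triangle in $\bP^2$ having such a node, $\kappa_d=-\Phi(a,-a',a'-a)$. These vanish by Lemma \ref{lem:three} with $\epsilon=0$. Every smooth toric pair is connected to $\bP^2$ by blowing nodes up and down, so $\kappa_d$ vanishes on toric pairs.

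By Lemma \ref{lem:toric}, $\kappa_d(V,D)$ is thus a sum of terms $\frac12B_2(w_j)$, one for each contracted $(-1)$-curve that meets the cycle in a smooth point of some $D_j$. By Lemma \ref{lem:four}, $\sigma^4$ preserves that curve. It therefore fixes three points of $D_j$ and acts trivially on it. So the weights of $\sigma$ and $\sigma^3$ on $D_j$ are opposite, and $\kappa_1(V,D)=\kappa_3(V,D)$. This contradicts \eqref{eq:pick}.
\end{proof}

\begin{proposition} If $X$ has Type III, $\theta=\frac12$ and $m(X)>2$, then $\ind(X)=2$ and $m(X)\in\{4,6\}$.
\end{proposition}
\begin{proof} Any fixed point of $\sigma$ would be split, so by Proposition \ref{prop:lefschetz} there are none. Hence $\sigma$ preserves no component. By Lemma \ref{lem:trivial}, $\sigma^2$ acts trivially on $\Delta$, so no odd power of $\sigma$ preserves a component. By Proposition \ref{prop:model}(iii) no odd power has a fixed point, so $X(K_d)=\emptyset$ for all odd $d$. Finally, Proposition \ref{prop:III} gives $m(X_{K_2})\leq3$.
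\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Examples}\label{sec:examples}

\begin{theorem}\label{thm:examples} Each of the six pairs in Theorem \ref{thm:main} occurs as the gcd-multiplicity and inf-multiplicity of a fibre of a smooth projective threefold fibred by K3 surfaces.
\end{theorem}

By Lemma \ref{lem:approx} and Theorem \ref{thm:main}, it is enough to give examples over $K$. The pair $(1,1)$ is trivial, $(1,2)$ is found in \cite{BCJW}, and $(2,2)$ is given by Lang's quartic. We treat the other three.

\subsection{Intersections of three quadrics}

Write $r:=t^{1/2}$, and let $Z\subset\bP^5$ be the surface over $K_2$ given by
\begin{equation}\label{eq:Z} u_0v_0=r(u_1^2+v_1^2),\qquad u_1v_1=r(u_2^2+v_2^2),\qquad ru_2v_2=u_0^2+v_0^2.\end{equation}

\begin{lemma}\label{lem:Z} $Z$ is a K3 surface, with $Z(K_2)=\emptyset$ and $Z(K_4)\neq\emptyset$.
\end{lemma}
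\begin{proof} In the coordinates $x_j=u_j+v_j$ and $y_j=u_j-v_j$ the equations become
\begin{equation}\label{eq:diagonal}\begin{gathered} x_0^2-y_0^2=2r(x_1^2+y_1^2),\qquad x_1^2-y_1^2=2r(x_2^2+y_2^2),\\ r(x_2^2-y_2^2)=2(x_0^2+y_0^2).\end{gathered}\end{equation}
The columns of the coefficient matrix are $(\pm1,0,-2)$, $(-2r,\pm1,0)$ and $(0,-2r,\pm r)$. Any three are independent, so $Z$ is smooth.

Take a solution of \eqref{eq:Z} in $\bC[[r]]$. If $r$ divides $uv$ and $u^2+v^2$, then it divides $u$ and $v$. Applying this to the pairs $j=0,1,2$ in turn shows that $r$ divides every coordinate. So $Z(K_2)=\emptyset$.

Over $K_4$, multiply $u_0$ and $v_0$ by $r^{1/2}$. The equations then reduce to $u_0v_0=u_1^2+v_1^2$, $u_1v_1=0$ and $u_2v_2=u_0^2+v_0^2$. These have the smooth point $(u_0,v_0,u_1,v_1,u_2,v_2)=(1,1,1,0,1,2)$, which lifts by Hensel's lemma.
\end{proof}

\begin{proposition}\label{prop:X3} The K3 surface $X_3\subset\bP^5$ given by
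\[u_0v_0=u_1^2+tv_1^2,\qquad u_1v_1=u_2^2+tv_2^2,\qquad tu_2v_2=u_0^2+tv_0^2\]
has $\ind(X_3)=1$ and $m(X_3)=3$.
\end{proposition}
\begin{proof} Replacing each $u_j$ by $ru_j$ identifies $(X_3)_{K_2}$ with $Z$, so $X_3(K_2)=\emptyset$. Over $K_3$, multiply $u_0,u_1$ by $t^{1/3}$ and $v_1,v_2$ by $t^{-1/3}$. The equations reduce to $u_0v_0=v_1^2$, $u_1v_1=u_2^2$ and $u_2v_2=u_0^2$, which have the smooth point $(1,\ldots,1)$. So $X_3(K_3)\neq\emptyset$, and the index divides both $2$ and $3$.
\end{proof}

\begin{proposition} The K3 surface $X_4\subset\bP^5$ given by
\[x_0^2-ty_0^2=tx_1y_1,\qquad x_1^2-ty_1^2=tx_2y_2,\qquad x_2^2-ty_2^2=x_0y_0\]
has $\ind(X_4)=2$ and $m(X_4)=4$.
\end{proposition}
\begin{proof} Take a solution over $K_d$ with $d$ odd. As $t$ is not a square in $K_d$, we have
\[m_j:=\nu(x_j^2-ty_j^2)=\min\big(2\nu(x_j),2\nu(y_j)+1\big)\leq\nu(x_jy_j)+\tfrac12.\]
The equations give $m_0\geq m_1+\frac12\geq m_2+1\geq m_0+\frac12$, so the solution is zero.

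Over $K_2$, take $u_j$ and $v_j$ to be suitable constant multiples of $x_j\pm ry_j$. The equations then become \eqref{eq:Z}, with $r$ replaced by a nonzero constant multiple of itself. Now apply Lemma \ref{lem:Z}.
\end{proof}

\subsection{A fibre of inf-multiplicity six}

For the last example we construct a Type III surface with an automorphism of order $8$, then smooth it equivariantly. Put $\zeta:=\be(\frac18)$ and $\eta:=\zeta^{-2}$. The letters $a,b,c$ denote signs $\pm1$.

Let $V$ be the minimal resolution of $\{x_0x_1=z_0^4+z_1^4\}\subset\bP(2,2,1,1)$. It is a conic bundle over the $z$-line, where $z=z_0/z_1$, and it compactifies
\[V^\circ=\{x^+x^-=z^2+z^{-2}\}\subset\bC^2\times\bC^*.\]
The boundary is an anticanonical square. It consists of the two fibres $F^b=\{z^b=0\}$ and two sections $S^c$ of self-intersection $-2$, where $x^c$ has a pole along $S^c$. At $F^b\cap S^c$ we use the local coordinates
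\[p:=z^b,\qquad q:=1/(x^cz^b).\]

Take six copies $V_j^a$ of $V$, for $j\in\bZ/3\bZ$. Put $\gamma(a,b):=1$ if $a=b$ and $\gamma(a,b):=\zeta$ otherwise. Glue $F^b\subset V_j^a$ to $S^a\subset V_{j+1}^b$ by the rule
\begin{equation}\label{eq:glue} q_j=\gamma(a,b)^c\,p_{j+1},\end{equation}
where $q_j$ is the coordinate at $F^b\cap S^c\subset V_j^a$ and $p_{j+1}$ is the coordinate at $F^c\cap S^a\subset V_{j+1}^b$. Changing $c$ inverts both sides, so this is a single condition. The result is a normal crossing surface $Y$ whose dual complex $\Delta$ is an octahedron, with $\omega_Y\cong\calO_Y$ and $H^1(Y,\calO_Y)=0$. Define $\sigma$ by
\begin{align*}
V_j^+\to V_j^-&\colon\quad(z,x^+,x^-)\longmapsto(1/z,\ x^-,\ x^+),\\
V_j^-\to V_j^+&\colon\quad(z,x^+,x^-)\longmapsto(\eta/z,\ -x^-,\ x^+).
\end{align*}

\begin{lemma}\label{lem:cube} The map $\sigma$ is an automorphism of $Y$ of order $8$, and it preserves the class of an ample line bundle $L$. The surface $Y$ is $d$-semistable, and $\sigma$ acts by $\zeta$ on a generator of the dual of $\mathcal{E}xt^1(\Omega_Y,\calO_Y)$.
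\end{lemma}
\begin{proof} Consider the corner $F^b\cap S^c$ of $V_j^a$. The coordinates at its image pull back to $(p,q)$ if $a=1$, and to $(\eta^{-b}p,\eta^{b+c-1}q)$ if $a=-1$. So in \eqref{eq:glue} the ratio $q_j/p_{j+1}$ is multiplied by $1$ if $a=b$ and by $\eta^c$ otherwise. This factor is $\gamma(a,b)^{-2c}$, which is what compatibility with the gluing requires. On $V_j^+$ we have $\sigma^2(z,x^+,x^-)=(\eta z,-x^+,x^-)$, so $\sigma$ has order $8$.

The dual of $\mathcal{E}xt^1(\Omega_Y,\calO_Y)$ is a line bundle on the double locus \cite{Fri}. On a double curve it is the product of the two conormal bundles and the ideal of the triple points. At a triple point it is generated by $p_0p_1p_2$. Along $V_j^a\cap V_{j+1}^b$ it is generated by $z_j^b\otimes(x_{j+1}^a)^{-1}$, whose value at the triple point lying on $V_{j+2}^c$ is
\[p_jp_{j+1}q_{j+1}=\gamma(b,c)^a\,p_0p_1p_2.\]
At that triple point put $\lambda:=1$ if $abc=1$ and $\lambda:=\zeta$ if $abc=-1$. Then $\lambda\gamma(b,c)^{-a}$ is independent of $c$, so the elements $\lambda p_0p_1p_2$ extend to a global generator. Comparing the triple points with signs $(+,+,+)$ and $(-,-,-)$ shows that $\sigma$ multiplies it by $\zeta$.

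Finally, $S^++S^-+4F^+$ is ample on $V$ and has degree $2$ on every boundary curve. The obstruction to gluing these six line bundles lies in $H^2(\Delta,\bC^*)\cong\bC^*$ and is $\sigma$-invariant. As $\sigma$ is antipodal on $\Delta$, the obstruction equals its own inverse, so the squares of the bundles glue to an ample bundle $L$. Since $H^1(\Delta,\bC^*)=0$, the class of $L$ is unique and hence invariant.
\end{proof}

\begin{proposition} There is a K3 surface $X_6$ over $K$ with $\ind(X_6)=2$ and $m(X_6)=6$.
\end{proposition}
\begin{proof} The generator from Lemma \ref{lem:cube} makes $Y$ a log K3 surface, on which $\sigma$ acts compatibly with $s\mapsto\zeta s$. Its log deformations over $\bC[[s]]$ have no infinitesimal automorphisms and are pro-represented by a power series ring $\bC[[s,u_1,\ldots,u_{20}]]$ \cite{KN,Ols}. The group $\langle\sigma\rangle$ acts on this ring and on the universal family.

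As $h^1(\calO_Y)=0$ and $h^2(\calO_Y)=1$, the locus over which $L$ extends is invariant and is cut out by one equation. The derivative of this equation in the $u$-directions is cup product with $c_1(L)\in H^1(Y,\Omega^1_{\log})$. It is nonzero by Serre duality, since $L^2>0$. So the locus is formally smooth over $\bC[[s]]$, and linearizing the action gives an equivariant section of it.

By Grothendieck's existence theorem, we obtain a regular projective equivariant smoothing $\calY$ of $Y$ over $\bC[[s]]$. Its generic fibre is a K3 surface, which descends to a surface $X_6$ over $K=\bC((s^8))$.

An odd power of $\sigma$ takes each component to the opposite one, so it has no fixed point. The element $\sigma^4$ acts on every component by $z\mapsto-z$, so it fixes no smooth point of $Y$. By Lemma \ref{lem:points}, $X_6(K_d)=\emptyset$ when $d$ is odd or divides $4$. The result now follows from Theorem \ref{thm:main}.
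\end{proof}

This completes the proof of Theorem \ref{thm:examples}.

\section{Enriques surfaces}\label{sec:enriques}

An Enriques surface over $K$ has index $1$ \cite{ELW}, but need not have a rational point \cite{Laf}. We finish by determining how large the least degree of a point can be.

\begin{theorem}\label{thm:enriques} Every Enriques surface $S$ over $K$ satisfies $m(S)\leq3$, and equality holds for an Enriques surface defined over $\bQ(t)$. If $S$ is algebraic and $S(K)=\emptyset$, then its K3 cover has Type III.
\end{theorem}
\begin{proof} By Lemma \ref{lem:approx} we may assume that $S$ is algebraic. A trivialization of $\omega_S^{\otimes2}$ defines a K3 cover of $S$ over $K$, and its quadratic twist by the covering involution is a second one. The involution acts on $2$-forms by $-1$, so the two exponents differ by $\frac12$. One of the covers therefore has $\theta=0$ or $\theta>\frac12$. By Table \ref{tab:bounds}, this cover has a point of degree at most $3$, and it has a rational point unless it is of Type III.

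For the example, consider the involution $(u_j,v_j)\mapsto(tv_j,u_j)$ of the surface $X_3$ from Proposition \ref{prop:X3}. Over $K_2$ it becomes $y_j\mapsto-y_j$ in the coordinates \eqref{eq:diagonal}. It has no fixed point, by the independence of the columns in the proof of Lemma \ref{lem:Z}. Let $S$ be the quotient.

A $K_2$-point of $S$ lifts either to $Z$, which has no $K_2$-point, or to the twist obtained by replacing each $y_j^2$ by $ry_j^2$ in \eqref{eq:diagonal}. On the twist, $x_j^2+ry_j^2$ and $x_j^2-ry_j^2$ have the same valuation $m_j$, and vanish only when $x_j=y_j=0$. The equations give $m_0=m_1+\frac12=m_2+1=m_0+\frac12$, so every coordinate vanishes. Hence $S(K_2)=\emptyset$ and $m(S)=3$.
\end{proof}

\end{document}
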